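\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{A Final Coalgebra Theorem for Arbitrary Indexed Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every indexed endofunctor on a Boolean pretopos
with small maps has a final coalgebra, provided each object is the union
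of a chain of small subobjects. In particular, every definable
endofunctor on the classes of {\bf ZF} has one, and no choice is needed.
On the way, we remove the weak pullback hypothesis from the indexed
final coalgebra theorem of van den Berg and De Marchi, in its full
generality. Counterexamples show that neither the chain condition nor
classical logic can be omitted from our theorem. Intuitionistically,
even a set-based functor may have no final coalgebra.
\end{abstract}

\section{Introduction}

\begin{quote}
{\it \dots\ one almost does not need foundations for that, or just the
reasonable minimum of foundations. What is the definition of reasonable
minimum?}
\begin{flushright}-- Ad\'amek, Milius and Velebil, 2003\end{flushright}
\end{quote}

The final coalgebra theorem for classes has lost its hypotheses one at a
time. Aczel \cite{aczel} proved it for set-based functors preserving
inclusions and weak pullbacks, where $F$ is \emph{set-based} if each
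element of $FX$ comes from a subset of $X$. Aczel and Mendler \cite{am}
kept only set-basedness. Ad\'amek, Milius and Velebil \cite{amv},
building on ideas of Koubek, then showed that this too is automatic.
Their classes are the sets of cardinality at most $\kappa$, for $\kappa$
inaccessible. Their proof counts almost disjoint families, and uses that
all proper classes are in bijection, which is a form of global choice.
Ad\'amek \cite{adamek} has extended it to other regular cardinals under
the generalised continuum hypothesis, and to categories such as those of
$G$-sets and nominal sets.

Less is known on weaker foundations. Van den Berg and De Marchi
\cite{bdm} proved that an indexed endofunctor on a category with finite
limits and stable finite colimits has a final coalgebra under two
hypotheses: it is \emph{small-based}, and it takes pullbacks to weak
pullbacks. They applied this in algebraic set theory \cite{jm}, to model
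the Anti-Foundation Axiom {\bf AFA}. They expected that the second
hypothesis could be traded for exactness of the category, and they
raised the problem of analysing the result of \cite{amv} in their
setting. Since then, the Aczel--Mendler theorem has been studied in
{\bf ZF} and in algebraic set theory by Renard \cite{renard}, and in
homotopy type theory with propositional resizing by Gylterud, Stenholm
and Veltri \cite{gsv}. As far as we know, all such versions keep a
smallness hypothesis on the functor.

Here we remove both hypotheses of \cite{bdm}. The one on weak pullbacks
can go at no cost, and stability of colimits goes with it
(Theorem~\ref{thm:smallbased}). Small-basedness requires more work. Our
main result, Theorem~\ref{thm:main}, concerns a Boolean pretopos with
small maps in which each object is the union of a chain of small
subobjects. It says that \emph{every} indexed endofunctor on such a
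category is small-based, and so has a final coalgebra. The counting
argument of \cite{amv} is replaced by a diagonal argument in the
internal language, which uses no choice, no powersets and no
quantification over classes. The theorem contains the final coalgebra
theorem of \cite{amv}, and it also applies to definable functors in
{\bf ZF}, with either Foundation or {\bf AFA}.

One would like the same conclusion in every category of classes. We show
that this is false. Neither the chain condition nor Booleanness can be
dropped, even in the presence of Powerset, Separation, Collection and an
object of which all others are subquotients. The conclusion already
fails for presheaves on a countable poset with values in the category of
classes of \cite{amv}. For definable presheaves, it fails for a quotient
of a polynomial functor. So the Aczel--Mendler theorem, with its
original definition of set-basedness, is not intuitionistically valid
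either.

Section~\ref{sec:indexed} contains the indexed category theory we need.
The final coalgebra theorems are proved in Section~\ref{sec:final} and
applied to set theories in Section~\ref{sec:sets}. The counterexamples
are in Section~\ref{sec:counter}.

\section{Terminal objects in indexed categories}
\label{sec:indexed}

Let $\D$ be a category indexed over a category $\mathcal{S}$ with finite
limits. We write $J^*$ for reindexing along $J\to 1$. Fix an object $E$
of a fibre $\D^U$, and write $E_u=u^*E$ for $u\colon J\to U$.

As in \cite{bdm}, $E$ is \emph{exponentiable} if, for each $A$ in each
fibre $\D^I$, the triples
$(u\colon J\to U,\ i\colon J\to I,\ m\colon E_u\to i^*A)$ form a
representable functor of $J$. The representing object is written $A^E$.
In particular there are maps $s,t\colon E^E\to U$ and a generic arrow
$\varepsilon\colon E_s\to E_t$, of which every arrow $E_u\to E_v$ is a
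reindexing.

\begin{definition}
Let $A$ and $B$ be objects of $\D^1$. A \emph{figure} in $A$ is a pair
$(u\colon J\to U,\ m\colon E_u\to J^*A)$. A \emph{cocone} from $A$ to
$B$ assigns to each figure an arrow $c(u,m)\colon E_u\to J^*B$,
compatibly with reindexing, in such a way that
\[c(u,m\phi)=c(v,m)\,\phi\qquad\text{for all }\phi\colon E_u\to E_v
\text{ and }m\colon E_v\to J^*A.\]
An exponentiable $E$ is \emph{generating} if every cocone has the form
$c(u,m)=J^*f\circ m$ for a unique $f\colon A\to B$.
\end{definition}

By the Yoneda lemma, this says that the canonical cocone of
\cite[Section~2]{bdm} exhibits each $A$ as an internal colimit. It is
shown there that the colimit of all the $E_u$ and all arrows between
them is weakly terminal. In fact it is terminal. For ordinary categories
this is a standard property of dense subcategories (compare
\cite[X.1]{maclane}), and the proof survives indexing.

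\begin{proposition}\label{prop:terminal}
Suppose that $\D^1$ has coequalisers and that each $J^*$ has a left
adjoint $\Sigma_J$. If $\D$ has a generating object, then it has an
indexed terminal object.
\end{proposition}

\begin{proof}
Let $\iota\colon E\to U^*\Sigma_UE$ be the unit. The arrows $s^*\iota$
and $t^*\iota\circ\varepsilon$ transpose to a parallel pair, of which we
take the coequaliser:
\[\Sigma_{E^E}E_s\rightrightarrows\Sigma_UE\xrightarrow{\ q\ }T.\]
Put $\lambda=U^*q\circ\iota$ and $\lambda_u=u^*\lambda$. Since
$\varepsilon$ is generic, $\lambda_v\phi=\lambda_u$ for every
$\phi\colon E_u\to E_v$. Hence, for any $A$, the assignment
$c(u,m)=\lambda_u$ is a cocone from $A$ to $T$. So there is a unique
$\mu_A\colon A\to T$ such that
\begin{equation}\label{eq:mu}
J^*\mu_A\circ m=\lambda_u\qquad\text{for all figures $(u,m)$ in $A$.}
\end{equation}
For the figure $(\id_U,\lambda)$ in $T$, this equation transposes to
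$\mu_Tq=q$. Therefore $\mu_T=\id$.

Now let $f\colon A\to T$ be any arrow. If $(u,m)$ is a figure in $A$,
then $(u,J^*f\circ m)$ is a figure in $T$, and \eqref{eq:mu} for $T$
gives $J^*f\circ m=\lambda_u$. Thus $f=\mu_A$, and $T$ is terminal. Each
$J^*T$ is terminal too, because $J^*$ is a right adjoint.
\end{proof}

\section{Final coalgebra theorems}
\label{sec:final}

An \emph{indexed endofunctor} on a category $\C$ with finite limits
consists of endofunctors $F^I$ of the slices $\C/I$, commuting with
pullback up to coherent isomorphism. We write $F$ for $F^1$. The
$F^I$-coalgebras form an indexed category, and an \emph{indexed final
coalgebra} is an indexed terminal object of it.

\subsection{Small-based functors}

Following \cite{bdm}, we call $F$ \emph{small-based} if there is an
exponentiable coalgebra $E$, over some $U$, such that the carrier of
each coalgebra $(A,\alpha)$ is canonically the colimit of the carriers
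of its figures. Explicitly, take figures and the arrows $\phi$ to be
coalgebra morphisms, but let the vertex $B$ of a cocone be any object of
$\C$, and its components any arrows of $\C/J$. Every such cocone is
required to come from a unique arrow $A\to B$ of $\C$.

\begin{theorem}\label{thm:smallbased}
Let $\C$ have finite limits and coequalisers. Every small-based indexed
endofunctor on $\C$ has an indexed final coalgebra.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:terminal}. Coequalisers
of coalgebras are computed in $\C$. For a coalgebra $X$ over $J$, the
composite
\[X\to F^JX\to F^JJ^*\Sigma_JX\cong J^*F\Sigma_JX\]
transposes to a coalgebra structure on $\Sigma_JX$. An arrow from
$\Sigma_JX$ to a coalgebra is a morphism exactly when its transpose is.
So $J^*$ has a left adjoint on coalgebras.

Finally, a cocone of coalgebra morphisms from $(A,\alpha)$ to
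$(B,\beta)$ comes from a unique $f\colon A\to B$ in $\C$. The arrows
$\beta f$ and $Ff\circ\alpha$ induce the same cocone with vertex $FB$,
so they are equal. Hence $f$ is a morphism, and $E$ is generating.
\end{proof}

\subsection{Small maps and supports}

From now on, a \emph{category with small maps} is a Heyting pretopos
$\C$ with an indexed natural number object $\N$ and a class of
\emph{small} arrows satisfying the axioms of \cite{bdm}:
\begin{description}
\item[(S1--5)] Small maps include identities and diagonals, and are
closed under composition, pullback and copairing. If $ge$ is small and
$e$ is epi, then $g$ is small.
\item[(P1)] For each $X$, an object $\Ps X$ classifies the relations
$R\subseteq I\times X$ for which $R\to I$ is small.
\item[(I)] $\N\to1$ is small.
\item[(R)] There is a small map $E\to U$ such that every small map,
after pullback along some epi, is a pullback of it.
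\end{description}
We use the following facts from \cite[Section~3]{bdm}. The category $\C$
has coequalisers, small maps are exponentiable, and $\Ps$ is an indexed
functor. Internally, small subobjects include singletons and are closed
under images, finite unions and small-indexed unions. The further axioms
of Powerset {\bf (P2)}, Separation {\bf (M)} and Collection {\bf (C)}
from \cite[Section~4]{bdm} are not assumed.

An indexed functor $F$ can be used in the internal language, since it
acts on families of objects and arrows compatibly with substitution. If
two families of arrows agree at a parameter, then so do their images
under $F$; to see this, reindex to the subobject where they agree. We
shall never quantify over arrows with a large domain.

We say that $d\in\Ps X$ \emph{supports} $y\in FX$ if $y$ lies in the
image of $Fd\to FX$. Any larger $d'$ then supports $y$ as well. Consider
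the following conditions, each required for all objects $X$.
\begin{description}
\item[(F1)] There is an arrow $\sigma\colon FX\to\Ps X$ such that
$\sigma(y)$ supports $y$ for all $y$.
\item[(F2)] For every inhabited $d\in\Ps X$, the map $Fd\to FX$ is
injective.
\end{description}
No naturality is required of $\sigma$. The next proof is an internal
form of the small subcoalgebra argument of \cite{am}; see also
\cite{bdm,renard}.

\begin{proposition}\label{prop:supports}
In a category with small maps, an indexed endofunctor satisfying
{\bf (F1)} and {\bf (F2)} is small-based, and so has an indexed final
coalgebra.
\end{proposition}

\begin{proof}
Consider the family of coalgebras $(E_u,t)$ indexed by the object
\[\{(u,t)\mid u\in U,\ t\colon E_u\to F(E_u)\}.\]
It is exponentiable: its exponential with a family $(A_i,\alpha_i)$ is
the object of those $(u,t,i,m\colon E_u\to A_i)$ with
$\alpha_im=Fm\circ t$.

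Fix a coalgebra $(A,\alpha)$. We claim that each inhabited $d\in\Ps A$
is contained in the image of a morphism $m\colon(E_u,t)\to(A,\alpha)$
such that $m$ and $Fm$ are injective. Put
\[d_0=d,\qquad d_{n+1}=d_n\cup\bigcup_{a\in d_n}\sigma(\alpha a),\qquad
d_\infty=\bigcup_{n\in\N}d_n.\]
Then $d_\infty$ is small, and it supports $\alpha a$ for every
$a\in d_\infty$. By {\bf (F2)}, $Fd_\infty\to FA$ is injective, so
$\alpha$ restricts to a coalgebra structure on $d_\infty$. By {\bf (R)},
$d_\infty$ is isomorphic to some $E_u$. This proves the claim.

Let $L$ be the object of tuples $(u,t,m,e)$, where
$m\colon(E_u,t)\to(A,\alpha)$ is a morphism and $e\in E_u$. By the
claim, the map $L\to A$ sending such a tuple to $me$ is epi, hence the
coequaliser of its kernel pair. A cocone with vertex $B$ is a map
$c\colon L\to B$ such that
\[c(u',t',m\phi,e)=c(u,t,m,\phi e)\]
for all morphisms $\phi\colon(E_{u'},t')\to(E_u,t)$. It remains to show
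that $c$ agrees on any two tuples $(u_i,t_i,m_i,e_i)$, $i=0,1$, with
$m_0e_0=m_1e_1$.

Apply the claim to the union of the images of $m_0$ and $m_1$. This
gives $(u,t,m)$ and maps $\phi_i$ with $m\phi_i=m_i$. We have
\[Fm\circ t\phi_i=\alpha m_i=Fm\circ F\phi_i\circ t_i,\]
so each $\phi_i$ is a morphism, because $Fm$ is injective. Also
$\phi_0e_0=\phi_1e_1$, because $m$ is injective. Both values of $c$
therefore equal $c(u,t,m,\phi_0e_0)$.
\end{proof}

\begin{example}\label{ex:power}
The functor $\Ps$ satisfies both conditions, with $\sigma$ the identity.
So does the functor $X\mapsto\{(x,y,z)\mid x=y\vee y=z\vee x=z\}$ of
\cite{am}, with $\sigma(x,y,z)=\{x,y,z\}$. The latter does not take
pullbacks to weak pullbacks.
\end{example}

\subsection{Arbitrary functors in Boolean categories}

We now add one axiom, an abstract form of the cumulative hierarchy.
\begin{description}
\item[(H)] For each object $X$ there is a subobject $H\subseteq\Ps X$
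such that, internally, every $x\in X$ belongs to some $s\in H$, and
$s\subseteq s'\vee s'\subseteq s$ for all $s,s'\in H$.
\end{description}
The chain $H$ need not be well-ordered.

\begin{theorem}\label{thm:main}
Let $\C$ be a Boolean category with small maps satisfying {\bf (H)}.
Every indexed endofunctor on $\C$ is small-based and has an indexed
final coalgebra.
\end{theorem}

We prepare the proof with two lemmas, under the hypotheses of the
theorem. Every mono in $\C$ is a pullback of the diagonal of $1+1$, and
so is small. Thus a subobject of a small object is small.

Let $(W,\zeta)$ be the final $\Ps$-coalgebra, which exists by
Example~\ref{ex:power}. By Lambek's lemma $\zeta$ is invertible, so we
can define $r\colon\Ps W\to W$ by
$r(d)=\zeta^{-1}\{w\in d\mid w\notin\zeta w\}$. Russell's argument gives
\begin{equation}\label{eq:russell}
r(d)\notin d\qquad\text{for all }d\in\Ps W.
\end{equation}
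This is all we need to know about $W$. The first lemma imitates
Sierpi\'nski's decomposition of the plane under the continuum hypothesis
\cite{sierpinski}.

\begin{lemma}\label{lem:prec}
For each $X$ there is a relation ${\prec}\subseteq X\times W$ such that
\[\dn w=\{x\mid x\prec w\}\qquad\text{and}\qquad
x^\circ=\{w\mid x\not\prec w\}\]
are small for all $w\in W$ and $x\in X$. For every $x$ there is a $w$
with $x\prec w$.
\end{lemma}

\begin{proof}
Take a chain $H$ for $X+W$. Let $x\prec w$ mean that some member of $H$
contains $x$ but not $w$. If $w\in s\in H$, then any member of $H$
omitting $w$ is contained in $s$, so $\dn w\subseteq s$. If
$x\in s\in H$, then $x^\circ\subseteq s$. Finally,
$x\prec r(x^\circ)$ by \eqref{eq:russell}.
\end{proof}

The second lemma is the main step. An element of $FX$ without a support
would allow us to code any function $W\to W$ by an element of one fixed
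object, and we can diagonalise against such a coding.

\begin{lemma}\label{lem:diagonal}
Let $F$ be an indexed endofunctor and $X$ an object. Internally, every
$y\in FX$ is supported by some $d\in\Ps X$.
\end{lemma}

\begin{proof}
Put $Y=X\times\Ps(W\times W)$. Choose relations as in
Lemma~\ref{lem:prec} for $X$ and for $FY$, and write $\prec$ for both.

We now argue internally. If $X$ is empty, then $d=X$ will do. Otherwise
let $x_0\in X$. All the maps below are families in the parameters $y$
and $x_0$. For $w,v\in W$, define $\rho_w\colon X\to X$ and
$\theta_{w,v}\colon Y\to X$ by
\[\rho_w(x)=\begin{cases}x&\text{if }x\prec w,\\
x_0&\text{otherwise,}\end{cases}\qquad
\theta_{w,v}(x,p)=\begin{cases}x&\text{if }(w,v)\notin p,\\
x_0&\text{otherwise.}\end{cases}\]
The map $\rho_w$ factors through the small subobject
$\dn w\cup\{x_0\}$. So it suffices to find $w$ with $F\rho_w(y)=y$.
Suppose, for a contradiction, that
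\begin{equation}\label{eq:moved}
F\rho_w(y)\neq y\qquad\text{for all }w\in W.
\end{equation}

For $z\in FY$ and $w\in W$, let $z\cdot w$ be the unique $v\in W$ with
$F\theta_{w,v}(z)\neq y$, if there is exactly one such $v$; otherwise
leave it undefined. Define $f\colon W\to W$ by
\[f(w)=r\bigl(\{z\cdot w\mid z\in FY,\ z\prec w,\
z\cdot w\text{ is defined}\}\bigr).\]
The argument of $r$ is small, being an image of a subobject of
$\dn w\subseteq FY$. By \eqref{eq:russell},
\begin{equation}\label{eq:differs}
f(w)\neq z\cdot w\qquad\text{whenever $z\prec w$ and $z\cdot w$ is
defined.}
\end{equation}

Since each $x^\circ$ is small, we can define $g\colon X\to Y$ by
\[g(x)=\bigl(x,\ \{(w,f(w))\mid w\in x^\circ\}\bigr).\]
A pair $(w,v)$ lies in the second component of $g(x)$ exactly when
$v=f(w)$ and $x\not\prec w$. Therefore
\[\theta_{w,v}\circ g=\begin{cases}\rho_w&\text{if }v=f(w),\\
\id_X&\text{otherwise.}\end{cases}\]
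Put $z=Fg(y)$. By functoriality and \eqref{eq:moved}, we have
$F\theta_{w,v}(z)\neq y$ if and only if $v=f(w)$. So $z\cdot w=f(w)$ for
every $w$. Taking $w$ with $z\prec w$ contradicts \eqref{eq:differs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:supports}. In classical logic an
inhabited subobject is a retract, so {\bf (F2)} holds.

For {\bf (F1)}, take $\prec$ for $X$ as in Lemma~\ref{lem:prec}, and for
$y\in FX$ put
\[N(y)=\{w\in W\mid\dn w\text{ does not support }y\}.\]
By Lemma~\ref{lem:diagonal}, some small $d$ supports $y$. If $w$ lies
outside the small subobject $\bigcup_{x\in d}x^\circ$, then
$d\subseteq\dn w$, so $w\notin N(y)$. Hence $N(y)$ is small, and $N$ is
an arrow $FX\to\Ps W$. By \eqref{eq:russell}, the subobject
$\sigma(y)=\dn r(N(y))$ supports $y$.
\end{proof}

\section{Final coalgebras in set theories without choice}
\label{sec:sets}

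Let {\bf GB} be G\"odel--Bernays set theory without any choice
principle. The definable classes of any model of {\bf ZF} form a model
of it. Call an endofunctor $F$ on classes \emph{definable} if $FX$ and
$Ff$ are given uniformly by formulas which quantify over sets only. Set
and class parameters are allowed.

\begin{corollary}\label{cor:zf}
In any model of {\bf GB}, every definable endofunctor on the category of
classes is set-based and has a final coalgebra. The same holds if
Foundation is replaced by {\bf AFA}.
\end{corollary}

\begin{proof}
Suppose that the universe is the union of an increasing family of sets
$(S_\alpha)_{\alpha\in\Ord}$. Then the classes form a Boolean pretopos,
with quotients given by Scott's trick. The functions whose fibres are
sets form a class of small maps, and the sets $X\cap S_\alpha$ witness
{\bf (H)}. A definable functor is indexed by putting
$F^IX=\{(i,y)\mid y\in F(X_i)\}$, where $X_i$ is the fibre over $i$. So
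Lemma~\ref{lem:diagonal} and Theorem~\ref{thm:main} apply.

With Foundation, take $S_\alpha=V_\alpha$. With {\bf AFA}, let
$S_\alpha$ be the set of all sets pictured by a pointed graph which
belongs to the well-founded level $V_\alpha$. To see that these exhaust
the universe, it suffices to inject each transitive set $t$ into the
well-founded sets. For $x\in t$, define by recursion on $\alpha$ the
well-founded set
\[x^\alpha=\{(\beta,y^\beta)\mid\beta<\alpha,\ y\in x\}.\]
The equivalence relations $x^\alpha=y^\alpha$ on $t$ decrease with
$\alpha$, so for some $\alpha$ the relations at $\alpha$ and $\alpha+1$
coincide. This relation is then a bisimulation, and hence is equality by
{\bf AFA}. So $x\mapsto x^\alpha$ is injective on $t$.
\end{proof}

\begin{example}
Let $\lambda$ be an uncountable cardinal with
$\lambda^{<\lambda}=\lambda$, in {\bf ZFC}. Take the sets of cardinality
at most $\lambda$, and call a map small if its fibres have cardinality
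less than $\lambda$. The hypotheses of Theorem~\ref{thm:main} hold, and
\emph{every} endofunctor is indexed, by applying it fibrewise. We
recover the existence of final coalgebras in \cite{amv}, and in the case
of sets in \cite[Theorem~2.14]{adamek}.
\end{example}

\section{Functors without final coalgebras}
\label{sec:counter}

Call a category with small maps \emph{strong} if it satisfies
{\bf (P2)}, {\bf (M)} and {\bf (C)}, and has an object of which every
object is a subquotient. The last condition excludes trivial
counterexamples, such as the full powerset functor on the category of
all sets. We show that neither hypothesis of Theorem~\ref{thm:main} can
be omitted, even for strong categories. Our functors do not even have a
\emph{weakly final} coalgebra, that is, one which receives a morphism
from every coalgebra.

\subsection{Omitting the chain condition}

\begin{theorem}\label{thm:atoms}
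Assume there is an inaccessible cardinal $\kappa$. There is a strong
Boolean category with small maps, with a pullback-preserving indexed
endofunctor that has no weakly final coalgebra.
\end{theorem}

The category is a permutation model, and the functor is a variant of the
name abstraction of Gabbay and Pitts \cite{gp}.

\begin{proof}
\emph{The category.} Let $\Lambda=\N\times\N$. The group
$G=\mathrm{Sym}(\kappa)^\Lambda$ acts on the set of \emph{atoms}
$\Lambda\times\kappa$. Fix a colouring $\chi\colon\kappa\to2$ which
takes each value $\kappa$ times. For $D\subseteq\Lambda$, let $G_D$
consist of those $g$ such that $g_d$ preserves $\chi$ for all $d\in D$.
A set $S$ of atoms \emph{pins} an element $x$ of a $G_D$-set if
$|S|<\kappa$ and every $g\in G_D$ fixing $S$ pointwise fixes $x$.

An object of $\C$ is a $G_D$-set, for some \emph{finite} $D$, which has
cardinality at most $\kappa$ and in which each element is pinned by some
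set. An arrow is a function which is $G_{D'}$-equivariant for some
sufficiently large finite $D'$. Finite limits, sums, quotients,
complements and $\N$ are computed as in sets, so $\C$ is a Boolean
pretopos with an indexed natural number object.

Call a map small if its fibres have cardinality less than $\kappa$, and
let $\Ps X$ be the set of subsets of $X$ of cardinality less than
$\kappa$. As $\kappa$ is inaccessible, this is an object, and
{\bf (S1--5)}, {\bf (P1)}, {\bf (I)}, {\bf (P2)} and {\bf (M)} hold. For
{\bf (R)}, take the family of ordinals $\alpha<\kappa$ with the trivial
action. Given a small $X\to I$, cover $I$ by the object of triples
consisting of $i$, $\alpha$ and a bijection $\alpha\to X_i$. For
{\bf (C)}, given also an epi $Y\to X$, cover $I$ by the object of pairs
$(i,d)$ where $d\in\Ps Y$ has image $X_i$.

Every object is a subquotient of
$\kappa\times(\Lambda\times\kappa)^{<\kappa}$. Indeed, choose orbit
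representatives $x_\alpha$ and enumerations $s_\alpha$ of sets pinning
them, and send $(\alpha,gs_\alpha)$ to $gx_\alpha$.

\emph{The functor.} Choose colour-preserving injections
$e_0,e_1\colon\kappa\to\kappa$ with complementary images. Define a
homomorphism $\phi\colon G\to G$ by
\[\phi(g)_{m,n}\,e_0=e_0\,g_{m,n},\qquad
\phi(g)_{m,n}\,e_1=e_1\,g_{m,n+1}.\]
It maps $G_{D^+}$ into $G_D$, where
$D^+=D\cup\{(m,n+1)\mid(m,n)\in D\}$. For a $G_D$-set $X$ in $\C$, let
$TX$ be the same set with $G_{D^+}$ acting through $\phi$. If $S$ pins
$x$ in $X$, then $\{(m,n+i,a)\mid i<2,\ (m,n,e_ia)\in S\}$ pins it in
$TX$. Leaving underlying functions unchanged, we get an endofunctor $T$
which preserves finite limits.

Let $e_0$ act on atoms through their last coordinate. Define
$\eta_X\colon X\to TX$ by $\eta_X(x)=gx$, where $g\in G_\Lambda$ agrees
with $e_0$ on some set $S$ pinning $x$. Such a $g$ exists because
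$|S|<\kappa$. The value does not depend on $(S,g)$, as one sees by
comparing two choices with a third on the union of their sets. If
$h\in G_{D^+}$ and $g$ agrees with $e_0$ on $S\cup hS$, then $gh$ and
$\phi(h)g$ agree on $S$. So $\eta_X(hx)=\phi(h)\eta_X(x)$, and $\eta_X$
is an arrow. It is natural in $X$, since all arrows are
$G_\Lambda$-equivariant.

For $X\to I$, let $T^IX$ be the pullback of $TX\to TI$ along $\eta_I$.
This makes $T$ indexed, because $T$ preserves finite limits and $\eta$
is natural. The indexed functor $F=2\times T$ preserves pullbacks.

\emph{There is no weakly final coalgebra.} Suppose that
$(\ell,\zeta)\colon Z\to2\times TZ$ is one, and that its structure map
is $G_D$-equivariant. Choose $m$ such that $\{m\}\times\N$ is disjoint
from $D$. Let $\Gamma\subseteq G_D$ be the subgroup of elements which
are trivial outside $\{m\}\times\N$. Then $\phi(\Gamma)\subseteq\Gamma$,
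so for $g\in\Gamma$ and all $n$,
\begin{equation}\label{eq:invariant}
\ell\zeta^n(gz)=\ell\bigl(\phi^n(g)\,\zeta^nz\bigr)=\ell\zeta^n(z).
\end{equation}

Let $X$ be the set of atoms $(m,n,a)$ with this fixed $m$. It is a
coalgebra under
\[(m,0,a)\mapsto\bigl(\chi(a),(m,0,e_0a)\bigr),\qquad
(m,n+1,a)\mapsto\bigl(0,(m,n,e_1a)\bigr),\]
as this map is $G_{\{(m,0)\}}$-equivariant. A morphism $f\colon X\to Z$
satisfies
\[\ell\zeta^nf(m,n,a)=\chi(e_1^na)=\chi(a).\]
It is $G_{D'}$-equivariant for some finite $D'$. Choose $n$ with
$(m,n)\notin D'$. The transposition of two atoms $(m,n,a)$ and
$(m,n,a')$ of different colours lies in $\Gamma\cap G_{D'}$. Then
\eqref{eq:invariant} gives $\chi(a)=\chi(a')$, a contradiction.
\end{proof}

\subsection{Omitting classical logic}

We work in a model of {\bf GB} with global choice and no measurable
cardinal, whose universe we call $V$. Two examples are all the subsets
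of $V_\kappa$, for $\kappa$ the least inaccessible, and the definable
classes of a model of ${\bf ZF}+(V=L)$.

Let $Q$ be the tree with nodes $n$ and $(n,i)$, for $n\in\N$ and
$i=1,2,3$, whose order is generated by $n<n+1$ and $n<(n,i)$. Let $\C$
be the category of covariant class-valued functors on $Q$, each coded by
a single class. We call the transition maps \emph{restrictions}, and
write $X|q$ for the part of $X$ on $\up q=\{q'\mid q'\geq q\}$. A map is
small if the fibres of its components are sets.

This is the usual Kripke model, and it is a strong category with small
maps. The class $\Ps X(q)$ consists of the set-valued subfunctors of
$X|q$, which gives {\bf (P1)} and {\bf (P2)}. The axioms {\bf (S1--5)},
{\bf (I)} and {\bf (M)} hold at each node. For {\bf (C)}, collect
witnesses at all nodes and take the subfunctor they generate. Every
object embeds in $q\mapsto V^{\up q}$, so the membership relation of
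that object gives {\bf (R)}. Axiom {\bf (H)} holds as well: take the
subfunctors generated by the elements of rank less than $\alpha$, for
$\alpha\in\Ord$.

\begin{theorem}\label{thm:kripke}
The category $\C$ has an indexed endofunctor with no weakly final
coalgebra. If the classes of the ambient model are just the definable
ones, the functor can be taken to be a quotient of a polynomial functor
$K\times(-)^\N$, and to satisfy {\bf (F1)}.
\end{theorem}

The idea is that a sequence of elements of an object of $\C$ can carry a
whole class of information, which a functor can both read and write.

Let $J$ be the countable set of formulas in the variables $x,y$, in the
language with $\in$ and one constant. For each set $w$, let $M_w$ be a
copy of $(V_\alpha,\in,w)$, where $\alpha$ is the least limit ordinal
above the rank of $w$. We take these copies disjoint from each other and
from $J$. Then:
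\begin{quote}
$(*)$\quad If a function $M_w\to M_{w'}$ preserves all formulas in $J$,
then $w=w'$.
\end{quote}
Indeed, such a function is an elementary embedding, since tuples can be
coded by pairs, and it sends $w$ to $w'$. If $w\neq w'$, it has a
critical point, which is a measurable cardinal by the usual argument
\cite[\S5]{kanamori}.

Put $G_w=\{(x,y,j)\mid M_w\models j(x,y)\}$ and $k_j=(j,j,j)$, where $j$
ranges over $J$. Fix $o\in J$, and take a new element $e_w$ for each
$w$. Define an object $K$ by
\begin{gather*}
K(n)=\{k_j\mid j\in J\}\cup\bigcup_wG_w\cup\{e_w\mid w\in V\},\\
K(n,1)=K(n,2)=J\cup\bigcup_wM_w,\qquad K(n,3)=J.
\end{gather*}
Restriction from $n$ to $(n,i)$ takes a triple to its $i$th coordinate,
and $e_w$ to $o$. Restriction from $n$ to $n+1$ fixes each $k_j$, takes
all of $G_w$ to $e_w$, and takes $e_w$ to $k_o$. Thus the $k_j$ form a
sequence $\bar k$ of global elements.

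For a class $A$, let $K_A$ be the quotient of $K$ which identifies $e_w$
with $k_o$ for all $w\in A$, at every node $n$. There are quotient maps
$K_A\to K_{A'}$ for $A\subseteq A'$. Let $L_w$ be the subfunctor of
$K_{\{w\}}$ generated by the $k_j$ and $G_w$ at all nodes $n$. It is
set-valued. For any object $X$ and any $\bar x\in X(q)^J$, we can
therefore form the class
\[\tp(\bar x)=\{w\mid\text{some natural map $L_w|q\to X|q$ takes
$\bar k$ to $\bar x$}\}.\]
It can only grow when $\bar x$ is restricted, or mapped along an arrow
of $\C$. In $K_A$ we have $A\subseteq\tp(\bar k)$ at every node.

A \emph{rule} $B$ assigns to each class $A$ a collection $B(A)$ of at
most two classes. To each inclusion $A\subseteq A'$ it assigns,
functorially, a map $B(A)\to B(A')$, written $c\mapsto c[A']$, such that
$c\subseteq c[A']$. These data must be definable with set quantifiers,
the members of $B(A)$ being coded by $0$ and $1$. Given a rule, put
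\[F_BX(q)=\{(\bar x,c,k)\mid\bar x\in X(q)^J,\ c\in B(\tp(\bar x)),\
k\in K_c(q)\}.\]
If a restriction or an arrow takes $\bar x$ to $\bar x'$, it acts on
such a triple by taking $c$ to $c'=c[\tp(\bar x')]$ and $k$ to its image
in $K_{c'}$. This defines an endofunctor $F_B$.

The class $F_BX(q)$ depends only on $X|q$. For $X\to I$ and $i\in I(q)$,
the fibre $X_i$ is a functor on $\up q$, so we may put
$F_B^IX(q)=\sum_{i\in I(q)}F_BX_i(q)$. Since pullback preserves fibres,
this makes $F_B$ indexed.

\begin{lemma}\label{lem:rule}
Let $(Z,\zeta)$ be a weakly final $F_B$-coalgebra. Suppose that
$c\in B(A)$ and $A\subseteq c$. Then there is $\bar z\in Z(0)^J$, with
restrictions $\bar z^n$ to the nodes $n$, such that the increasing
classes $A_n=\tp(\bar z^n)$ satisfy
\[A\subseteq A_n\subseteq c[A_{n+1}]\qquad\text{for all }n.\]
\end{lemma}

\begin{proof}
Since $A\subseteq c$, the object $K_A$ is a coalgebra under
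$k\mapsto(\bar k,c[\tp(\bar k)],k)$. Let $\bar z$ be the image of
$\bar k$ under a morphism $K_A\to Z$. Then $A\subseteq A_n$, and
\begin{equation}\label{eq:zeta}
\zeta(z^n_j)=(\bar z^n,c[A_n],k_j).
\end{equation}

Let $w\in A_n$. Composing a witness with $\zeta$, we get
$g\colon L_w|n\to F_BZ|n$ with $g(k_j)=\zeta(z_j^n)$. Let
$p\colon F_BZ\to K_V$ be induced by the last coordinate, and let $f_i$
be the component of $pg$ at $(n,i)$. All elements of $K_V(n)$ are
triples, so by naturality
\[pg(x,y,j)=(f_1x,f_2y,f_3j).\]
By \eqref{eq:zeta}, $pg$ fixes each $k_j$, so $f_3$ is the identity.
Taking for $j$ the formula $x=y$ shows that $f_1$ and $f_2$ agree on
$M_w$; call this function $f$. The triple $(fx,fx,j)$ lies in $K_V(n)$
for more than one $j$, so $fx\notin J$. Taking a valid formula for $j$
now shows that all values of $f$ lie in a single $M_{w'}$. Then $f$
preserves every formula in $J$, and $w'=w$ by $(*)$.

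So, for $a\in G_w$, the last coordinate of $g(a)$ lies in $G_w$. Hence
the last coordinate of the restriction of $g(a)$ to $n+1$ is the image
of $e_w$. On the other hand, $a$ restricts to $k_o$ in $L_w$, so $g(a)$
restricts to $(\bar z^{n+1},c[A_{n+1}],k_o)$. Thus $e_w$ and $k_o$ are
identified in $K_{c[A_{n+1}]}$, which means that $w\in c[A_{n+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kripke}]
For a class $A$, let $\delta(A)$ be the least ordinal $\alpha$ such that
both $(\alpha,0)$ and $(\alpha,1)$ are in $A$, or $\infty$ if there is
none. It can only decrease as $A$ grows. Write
$c^\delta=c\cup\{(\alpha,i)\mid\alpha>\delta,\ i<2\}$, so that
$c^\infty=c$. Identifying functions with their graphs, put
\[B(A)=\{b^{\delta(A)}\mid b\colon\Ord\to2,\ b\subseteq A\},\qquad
c[A']=c^{\delta(A')}.\]
Such a $b$ exists exactly when $A$ contains $(\alpha,0)$ or $(\alpha,1)$
for every $\alpha$, and it is determined by $A$ below $\delta(A)$. So a
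member of $B(A)$ is determined by at most the one bit $b(\delta(A))$,
and $B$ is a rule.

Suppose that $Z$ is weakly final for $F_B$. Given $b\colon\Ord\to2$,
apply Lemma~\ref{lem:rule} with $A=c=b$, to get
$b\subseteq A_n\subseteq b^{\delta(A_{n+1})}$. If $\delta(A_1)$ were an
ordinal, all later $\delta(A_n)$ would be ordinals, and these inclusions
would give $\delta(A_1)>\delta(A_2)>\cdots$. So $\delta(A_1)=\infty$,
and $A_0=b$. Thus every $b$ equals $\tp(\bar z)$ for some
$\bar z\in Z(0)^J$. Enumerate $Z(0)^J$ as
$(\bar z_\alpha)_{\alpha\in\Ord}$, and let $b(\alpha)=1$ exactly when
$(\alpha,0)\in\tp(\bar z_\alpha)$. This $b$ differs from every
$\tp(\bar z_\alpha)$, a contradiction.

For the second statement, consider pairs $(\psi,s)$, where $\psi$ is a
formula of set theory in negation normal form and $s$ is an assignment
to its free variables. Let $\Phi(A)$ be the class of pairs for which
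Tarski's satisfaction clause holds, when literals are evaluated in $V$
and the immediate subformulas of other formulas are evaluated by
membership in $A$. The operator $\Phi$ is monotone, so
$B(A)=\{\Phi(A)\}$ is a rule. The functor $F_B$ is a quotient of
$K\times(-)^J$, and $J\cong\N$. It satisfies {\bf (F1)}, with
$\sigma(\bar x,c,k)$ the subfunctor generated by $\bar x$.

Suppose that $Z$ is weakly final for this functor. Consider those
$\bar z\in Z(0)^J$ such that
$\tp(\bar z^n)\subseteq\Phi(\tp(\bar z^{n+1}))$ for all $n$, and let $S$
be the union of all their classes $\tp(\bar z^n)$. Then
$S\subseteq\Phi(S)$, and by Lemma~\ref{lem:rule}, $S$ contains every
class $A$ with $A\subseteq\Phi(A)$.

Let $\psi$ be a standard formula. If $(\psi,s)\in S$, then $\psi$ holds
at $s$, by induction on $\psi$. Conversely, the true pairs whose formula
is a subformula of $\psi$ form a class $A$ with $A\subseteq\Phi(A)$, so
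they all lie in $S$. Hence $S$ is a satisfaction predicate for $V$. As
$S$ is definable, this contradicts Tarski's theorem on the
undefinability of truth.
\end{proof}

The same examples show that both hypotheses of
Proposition~\ref{prop:supports} are needed. The functor of
Theorem~\ref{thm:atoms} satisfies {\bf (F2)}, the second functor of
Theorem~\ref{thm:kripke} satisfies {\bf (F1)}, and neither has a final
coalgebra.

\begin{thebibliography}{99}

\bibitem{aczel} P.~Aczel. \emph{Non-Well-Founded Sets}. CSLI Lecture
Notes 14, Stanford, 1988.

\bibitem{am} P.~Aczel and N.~Mendler. A final coalgebra theorem. In
\emph{Category Theory and Computer Science}, LNCS 389, pages 357--365.
Springer, 1989.

\bibitem{adamek} J.~Ad\'amek. Algebraic cocompleteness and finitary
functors. arXiv:2102.06532, 2021.

\bibitem{amv} J.~Ad\'amek, S.~Milius and J.~Velebil. On coalgebra based
on classes. \emph{Theoret. Comput. Sci.}, 316:3--23, 2004.
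arXiv:cs/0306118.

\bibitem{bdm} B.~van den Berg and F.~De Marchi. Models of
non-well-founded sets via an indexed final coalgebra theorem.
arXiv:math/0508531, 2005. Published in \emph{J. Symbolic Logic}, 72,
2007.

\bibitem{gp} M.~J. Gabbay and A.~M. Pitts. A new approach to abstract
syntax with variable binding. \emph{Formal Aspects of Computing},
13:341--363, 2002.

\bibitem{gsv} H.~R. Gylterud, E.~Stenholm and N.~Veltri. Terminal
coalgebras and non-wellfounded sets in homotopy type theory. \emph{Log.
Methods Comput. Sci.}, 22(2), 2026. arXiv:2001.06696.

\bibitem{jm} A.~Joyal and I.~Moerdijk. \emph{Algebraic Set Theory}.
Cambridge University Press, 1995.

\bibitem{kanamori} A.~Kanamori. \emph{The Higher Infinite}. Springer,
second edition, 2003.

\bibitem{maclane} S.~Mac Lane. \emph{Categories for the Working
Mathematician}. Springer, second edition, 1998.

\bibitem{renard} A.~Renard. \emph{A Final Coalgebra Theorem in the
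Context of Algebraic Set Theory}. MSc thesis MoL-2013-25, ILLC,
Universiteit van Amsterdam, 2013.

\bibitem{sierpinski} W.~Sierpi\'nski. \emph{Hypoth\`ese du continu}.
Monografie Matematyczne 4, 1934.

\end{thebibliography}

\end{document}
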